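\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{example}{\bf Example}

\theoremstyle{plain}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\Crit{{\mathcal C}}
\def\bigO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\id{{\rm id}}

\title{B\"ottcher coordinates for finite superattracting germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite superattracting germ of $(\C^m,0)$ has an iterate analytically conjugate to a quasihomogeneous map if and only if the critical value set of every iterate is an analytic cone, and that a formal or a merely topological conjugacy to such a map is enough. This removes the adaptedness and admissibility hypotheses from a theorem of Buff, Epstein and Koch. We also prove \'Ecalle's conjecture on formal conjugacy for all dominant superattracting germs, show that it fails for nondominant ones, and answer a question of Abate on topological cones.
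\end{abstract}

\maketitle

\section*{Introduction}

In one variable, the dynamics near a superattracting fixed point is that of the first term of the Taylor series.

\begin{theorem*}[B\"ottcher]
Let $f(z)=az^k+\bigO(z^{k+1})$ with $a\neq0$ and $k\geq2$. Then $\phi\circ f=a\phi^k$ for some analytic germ $\phi(z)=z+\bigO(z^2)$.
\end{theorem*}

In several variables the critical values give an obstruction. We call an analytic germ $F:(\C^m,0)\to(\C^m,0)$ {\em superattracting} if $D_0F$ is nilpotent, {\em dominant} if its Jacobian $J_F$ is not identically zero, and {\em finite} if $0$ is isolated in $F^{-1}(0)$. For a finite germ, $\V_n(F)$ denotes the germ at $0$ of the critical value set of $F^{\circ n}$. Together, these hypersurfaces make up the postcritical set. A {\em cone} is a subset of $\C^m$ invariant under the complex homotheties. An {\em analytic cone} is the image of the germ of a cone by a local analytic isomorphism fixing $0$, and a {\em topological cone} is its image by a local homeomorphism fixing $0$.

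\begin{example}[Hubbard and Papadopol \cite{hp}]
The critical values of $(x^2+y^3,y^2)$ include the cusp $x^2=y^3$, so they do not form an analytic cone. Hence this germ is not analytically conjugate to a homogeneous map.
\end{example}

The models we consider are those of Buff, Epstein and Koch \cite{bek}. A map $H$ is {\em quasihomogeneous} if $\C^m=E_1\oplus\cdots\oplus E_p$ and $H=H_1\oplus\cdots\oplus H_p$, where $H_j:E_j\to E_j$ is homogeneous of degree $k_j\geq2$ and {\em nondegenerate}, meaning $H_j^{-1}(0)=\{0\}$. A germ $F$ is {\em adapted}, with quasihomogeneous part $H$, if its components in this splitting satisfy
\[F_j(v)=H_j(v_j)+\bigO\bigl(\|v\|\cdot\|v_j\|^{k_j}\bigr).\]
The main theorem of \cite{bek} says that an adapted germ is conjugate to $H$, by an analytic map tangent to the identity, exactly when an admissible $p$-tuple of vector fields is tangent to the critical value sets of all the iterates on one neighborhood of $0$. Admissible means that the fields commute, and that the $j$-th one has linear part $v\mapsto v_j$, is tangent to $E_j$ and vanishes on $\{v_j=0\}$.

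Other work concerns different classes of germs. Favre \cite{f} and Ruggiero \cite{r1} gave normal forms for rigid germs, Favre and Jonsson \cite{fj} showed that dominant superattracting germs of $(\C^2,0)$ become rigid after blowing up, and Ueno \cite{u} constructed B\"ottcher coordinates for skew products on invariant open sets. Abate \cite[OP7, OP8]{a} asked what becomes of the theorem of \cite{bek} when the terms of lowest degree are degenerate, and when the postcritical set is only a topological cone. \'Ecalle conjectured that the formal and analytic classifications of superattracting germs agree in every dimension (see \cite{r2}).

Our main result makes no assumption on the shape of the Taylor series.

\begin{theorem}[B\"ottcher coordinates]\label{main}
For a finite superattracting germ $F:(\C^m,0)\to(\C^m,0)$, the following conditions are equivalent.
\begin{enumerate}
\item Some iterate of $F$ is analytically conjugate to a quasihomogeneous map.
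\item Some iterate of $F$ is formally conjugate to a quasihomogeneous map.
\item Some iterate of $F$ is topologically conjugate to a quasihomogeneous map.
\item For each $n\geq1$, $\V_n(F)$ is an analytic cone; equivalently, some germ of analytic vector field $\zeta_n(v)=v+\bigO(\|v\|^2)$ is tangent to $\V_n(F)$.
\end{enumerate}
An iterate which satisfies {\rm(2)} or {\rm(3)} itself satisfies {\rm(1)}. If $F$ is adapted with quasihomogeneous part $H$, these conditions hold if and only if $\Phi\circ F=H\circ\Phi$ for some analytic germ $\Phi$ tangent to the identity.
\end{theorem}

Thus the splitting of $\C^m$ and the adapted form pass from the hypothesis to the conclusion. The admissible $p$-tuple is replaced by a single vector field, which may depend on $n$, as may its domain. As far as we know, the sufficiency of (2) and of (3) is new even for homogeneous models. Finiteness is necessary for each of (1)--(3). In general, one can neither avoid the iterate in (1) nor bound $n$ in (4); see section \ref{examples}.

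The implication (2) $\Rightarrow$ (1) holds in much greater generality.

\begin{theorem}[Formal conjugacies]\label{formal}
Let $F:(\C^m,0)\to(\C^m,0)$ be a dominant superattracting germ and let $G:(\C^l,0)\to(\C^l,0)$ be analytic. Every formal map $\Phi:(\C^m,0)\to(\C^l,0)$ with $\Phi\circ F=G\circ\Phi$ and $J_G\circ\Phi\neq0$ converges. In particular, every formal conjugacy between dominant superattracting germs is analytic.
\end{theorem}

This is \'Ecalle's conjecture for dominant germs. Without dominance the conjecture is false (example \ref{ex_ecalle}).

In view of (3), one would like to replace analytic cones by topological cones in (4). Abate asked in particular whether a topological cone is enough for a topological conjugacy when the terms of lowest degree are nondegenerate. The answer is negative in general, but outside a special case the conjugacy exists and is even analytic.

\begin{theorem}[Topological cones]\label{cones}
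Let $F(v)=H(v)+\bigO(\|v\|^{k+1})$, with $H:\C^m\to\C^m$ homogeneous of degree $k\geq2$ and nondegenerate. Assume that every $\V_n(F)$ is a topological cone. If $m\leq2$, or if no iterate of $H$ is a direct sum of two homogeneous maps, then $F$ is analytically conjugate to $H$. On the other hand, for every $m\geq3$ there is such a germ $F$, with $H(x)=(x_1^2,\ldots,x_m^2)$, which is not topologically conjugate to $H$.
\end{theorem}

We take from \cite{bek} the idea of lifting a symmetry of the postcritical set by the iterates. Instead of proving that the lifts converge, we follow them for one full turn. This gives deck transformations of the iterates, and these generate a torus of symmetries of $F$. Section \ref{local} contains the proofs of theorems \ref{main} and \ref{formal}, and section \ref{topological} that of the positive part of theorem \ref{cones}. The counterexamples are in section \ref{examples}, and section \ref{questions} lists what we leave open.

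\section{The Local Result}\label{local}

\subsection{Set Up}

We write $E=\C^m$, and $\m$ for the maximal ideal of $\C[[x_1,\ldots,x_m]]$. The order of a series is the lowest degree of its terms. A formal map is finite if the ideal generated by its components contains a power of $\m$. We use the following classical facts.
\begin{itemize}
\item The critical set $\Crit_F$ of a finite germ is the set where $F$ is not locally injective. At a generic point of $\Crit_F$, the map reads $(x_1^e,x_2,\ldots,x_m)$ in suitable coordinates. Also, $\V_n(F)\cup F(\V_n(F))\subseteq\V_{n+1}(F)$.
\item (Poincar\'e) A vector field $v+\bigO(\|v\|^2)$ is analytically linearizable. So the two forms of condition (4) are equivalent.
\item (Cartan) If a compact group acts continuously near $0$ by analytic maps $g_t$ fixing $0$, then $\int(D_0g_t)^{-1}\circ g_t\,{\rm d}t$ is tangent to the identity and conjugates every $g_t$ to $D_0g_t$.
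\item A {\em deck transformation} of a finite germ $F$ is a germ of homeomorphism $\sigma$ fixing $0$ with $F\circ\sigma=F$. It is analytic off $\Crit_F$, hence analytic. The deck transformations of $F$ form a finite group.
\end{itemize}

\subsection{Convergence of Formal Conjugacies}

The proof of theorem \ref{formal} is a majorant argument: division by the Jacobian loses a fixed power of the radius, and composition with $F$ gains a larger one. Convergence results of this kind are known for Mahler equations, in which $F$ is monomial; see for instance \cite[\S3.2]{b}.

\begin{proof}[Proof of theorem \ref{formal}]
As $F$ is dominant, $f\mapsto f\circ F$ is injective on formal series: by the chain rule, its kernel is stable under partial derivatives. So $J_{G^{\circ m}}\circ\Phi=\prod_{i<m}J_G\circ\Phi\circ F^{\circ i}\neq0$. Replacing $F$ and $G$ by their $m$-th iterates, we assume $D_0F=0$.

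For a series $f=\sum f_\alpha x^\alpha$, set $\|f\|_r=\sum|f_\alpha|r^{|\alpha|}$; for vectors and matrices, sum over the entries. Let $J$ be the homogeneous part of lowest degree of $J_G\circ\Phi$, and $d$ its degree. Choose linear coordinates in which $x_1^d$ occurs in $J$, and rescale $x_2,\ldots,x_m$ so that its coefficient exceeds in modulus the sum of the moduli of the others. Then there is $c>0$ such that
\begin{equation}\label{division}
\|Jf\|_r\geq c\,r^d\|f\|_r\quad\text{for all polynomials $f$ and all $r>0$.}
\end{equation}

Write $\Phi=P+u$, with $P$ polynomial of degree at most $d$ and $u$ of order at least $d+1$. Then $J_G\circ P=J+R$, with $R$ of order at least $d+1$. Expand
\[G(P(x)+y)=G(P(x))+D_{P(x)}G(y)+Q(x,y),\qquad Q=\bigO(\|y\|^2),\]
and multiply the equation $\Phi\circ F=G\circ\Phi$ by the adjugate $M(x)$ of $D_{P(x)}G$. We get
\begin{equation}\label{fixed}
Ju=e+M\cdot(u\circ F)-M\cdot Q(x,u)-Ru,\qquad e=M\cdot(P\circ F-G\circ P).
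\end{equation}
The series $e$, $M$, $Q$ and $R$ converge. The order of $e$ is at least $2d+1$, because this is true of all the other terms of (\ref{fixed}).

Let $u_n$ be the truncation of $u$ at degree $n$, and $s_n=\|u_n\|_r$. For $n\geq d+1$, replacing $u$ by $u_{n-1}$ changes the right side of (\ref{fixed}) only in degrees at least $\min(2n,n+d+1)=n+d+1$. So $Ju_n$ is a truncation of the right side evaluated at $u_{n-1}$. For small $r$ we have $\|F\|_r\leq Kr^2\leq r$ with $K$ constant, whence
\[\|u_{n-1}\circ F\|_r\leq\|u_{n-1}\|_{Kr^2}\leq(Kr)^{d+1}s_{n-1}.\]
By (\ref{division}), there are $C$ and $r_0>0$, independent of $n$, such that
\[r^ds_n\leq C\bigl(r^{2d+1}+r^{d+1}s_{n-1}+s_{n-1}^2\bigr)\quad\text{whenever }r\leq r_0\text{ and }s_{n-1}\leq r_0.\]
Fix $r\leq r_0$ with $2Cr^{d+1}\leq r_0$ and $(2C+4C^2)r\leq1$. Since $s_d=0$, induction gives $s_n\leq2Cr^{d+1}$ for all $n$. So $u$ converges.
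\end{proof}

\subsection{Tori and Quasihomogeneous Maps}

By a {\em torus} we mean a connected algebraic group $T$ of diagonal matrices. Its {\em weights} are the characters by which it acts on the coordinates; we write characters additively.

\begin{lemma}\label{quasi}
Let $G$ be a finite superattracting formal map, $T$ a torus containing the homotheties, and $\rho$ an endomorphism of $T$ such that $G\circ t=\rho(t)\circ G$ for all $t\in T$. Then $G$ is polynomial, and an iterate of $G$ is quasihomogeneous.
\end{lemma}

\begin{proof}
Taking for $t$ a homothety shows that each coordinate of $G$ is a homogeneous polynomial. Let $\chi_1,\ldots,\chi_q$ be the distinct weights. They all have degree $1$ on the homotheties, so no two are proportional. Being finite, $G$ does not vanish on the weight space of $\chi_l$. Hence $\chi_i\circ\rho$ is a positive integer multiple of $\chi_l$ for some $i$. The map $l\mapsto i$ is injective, so it is a permutation. If $r$ is its order, then $\chi_i\circ\rho^{\circ r}=b_i\chi_i$ with positive integers $b_i$.

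Let $k_1,\ldots,k_p$ be the distinct values of the $b_i$, and let $E_j$ be the sum of the weight spaces with $b_i=k_j$. Consider a monomial in a coordinate of $G^{\circ r}$ of weight $\chi_i$, and let $n_l$ be its degree in the variables of weight $\chi_l$. Then $\sum n_l\chi_l=b_i\chi_i$. Split this equality along the eigenspaces of $\chi\mapsto\chi\circ\rho^{\circ r}$, and restrict each part to the homotheties. We find that $n_l=0$ if $b_l\neq b_i$, and that $\sum n_l=b_i$. So $G^{\circ r}=H_1\oplus\cdots\oplus H_p$ with $H_j:E_j\to E_j$ homogeneous of degree $k_j$. The $H_j$ are nondegenerate because $G$ is finite, and $k_j\geq2$ because $D_0G$ is nilpotent.
\end{proof}

\subsection{Lifting Circle Actions}\label{lifting}

In this subsection, $F$ is a finite superattracting germ and every $\V_N(F)$ is a topological cone. For each $N$, transporting the rotations $v\mapsto e^{2\pi is}v$ gives a continuous flow $(\tau_s)_{s\in\R}$ which fixes $0$, preserves $\V_N(F)$ and preserves arbitrarily small neighborhoods $U$ of $0$. It defines an action of $\R/\Z$ which is free on $U-\{0\}$. When $\V_N(F)$ is an analytic cone, we take $\tau_s$ analytic, and then $D_0\tau_s=e^{2\pi is}\id$.

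\begin{lemma}\label{lift}
For $0\leq n\leq N$, there is a unique continuous flow $\tau^n$ near $0$ such that $F^{\circ n}\circ\tau^n_s=\tau_s\circ F^{\circ n}$. It is analytic if $\tau$ is. The maps $\sigma_n=\tau^n_1$ commute with each other, $\sigma_n$ is a deck transformation of $F^{\circ n}$, and $F\circ\sigma_{n}=\sigma_{n-1}\circ F$ for $1\leq n\leq N$.
\end{lemma}

\begin{proof}
For $U$ small, $F^{\circ n}$ is a finite branched cover $U_n\to U$ in which $0$ is the only preimage of $0$. It is a covering outside the hypersurface $S=F^{-n}(\V_N(F))$, so the flow lifts uniquely to $U_n-S$. Let $(s,x)\in\R\times S$. This point has a basis of neighborhoods in which the complement of $\R\times S$ is connected. So the cluster set of the lifted flow at $(s,x)$ is connected. As it lies in the finite fiber over $\tau_s(F^{\circ n}(x))$, it is one point. The flow therefore extends continuously to $U_n$, and analytically if $\tau$ is analytic.

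Uniqueness of lifts of paths gives $F\circ\tau^{n}_s=\tau^{n-1}_s\circ F$. It also shows that $\tau^n_s$ commutes with the deck transformations of $F^{\circ n}$. Since $\tau_1=\id$, these include $\sigma_0,\ldots,\sigma_n$.
\end{proof}

The $\sigma_n$ may depend on $N$, but each lies in a finite group. By a diagonal argument, we fix one infinite sequence $(\sigma_n)_{n\geq0}$ every initial segment of which is produced by lemma \ref{lift} for infinitely many $N$.

\begin{proposition}\label{torus}
There are a basis of $E$ and a formal map $\Phi$, tangent to the identity, which conjugates each $\sigma_n$ to a diagonal matrix. The Zariski closure $T$ of the group generated by these matrices is a torus. It has an endomorphism $\rho$ such that $G=\Phi\circ F\circ\Phi^{-1}$ satisfies
\[G\circ t=\rho(t)\circ G\quad\text{for all }t\in T,\qquad\text{and}\qquad\rho(D_0\sigma_{n+1})=D_0\sigma_n.\]
\end{proposition}

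\begin{proof}
The $\sigma_n$ commute and have finite order, so they are simultaneously diagonalizable on each $\m/\m^j$. A common eigenbasis of $\m/\m^2$ thus lifts, degree by degree, to common eigenvectors in $\m$. These are the coordinates of $\Phi$. Identify $\sigma_n$ with its diagonal matrix.

Choose a monomial $x^{\alpha_i}$ in the $i$-th coordinate of $G$, and for $t$ diagonal set $\rho(t)={\rm diag}(t^{\alpha_1},\ldots,t^{\alpha_m})$. From $G\circ\sigma_{n+1}=\sigma_n\circ G$ we get $\rho(\sigma_{n+1})=\sigma_n$, so $\rho(T)=T$. The equation $G\circ t=\rho(t)\circ G$ defines an algebraic subgroup containing the $\sigma_n$, so it holds on $T$. Finally, $\rho$ induces a surjection, hence a bijection, of the finite group of connected components of $T$. This group is generated by the classes of the $\sigma_n$, and $\rho^{\circ n}(\sigma_n)=\id$. So it is trivial.
\end{proof}

\begin{proposition}\label{homotheties}
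If every $\V_N(F)$ is an analytic cone, then $T$ contains the homotheties.
\end{proposition}

\begin{proof}
For each $n$, choose analytic flows $\tau$ and $\tau^n$ which produce $\sigma_n$. The flow $\tau^n$ is periodic, hence linearizable. In suitable coordinates at the source and at the target of $F^{\circ n}$, we have $\tau^n_s={\rm diag}(e^{2\pi isw_j})$ and $\tau_s=e^{2\pi is}\id$. Being finite, $F^{\circ n}$ contains a monomial $x_j^a$ for each $j$, and then $w_j=1/a$. The order of $F^{\circ n}$ tends to infinity, so the $w_j$ tend to $0$ as $n\to\infty$. For $n$ large, it follows that $D_0\tau^n_s=\exp(s\log D_0\sigma_n)$, with the principal logarithm. This logarithm tends to $0$ and $T$ is a closed subgroup, so for $n$ large it belongs to the Lie algebra of $T$. Fix such an $n$. Then $D_0\tau_s^n\in T$ for all $s$.

We now work in the coordinates $\Phi$. Fix $s$, and set
\[t=D_0\tau^n_s,\qquad g=t^{-1}\circ\tau^n_s,\qquad h=\rho^{\circ n}(t)^{-1}\circ\tau_s.\]
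Then $g$ is tangent to the identity and $G^{\circ n}\circ g=h\circ G^{\circ n}$. Let $I$ be the ideal generated by the components of $G^{\circ n}$. For $j$ large and all $f\in\m$,
\[\bigl((h^*-1)^jf\bigr)\circ G^{\circ n}=(g^*-1)^j(f\circ G^{\circ n})\in\m^{j+1}\subseteq\m I.\]
The ideal $I$ cannot be generated by fewer than $m$ elements, so the components of $G^{\circ n}$ are linearly independent modulo $\m I$. Hence $(h^*-1)^jf$ has no linear part. In other words, $D_0h$ is unipotent. But $D_0h=e^{2\pi is}\rho^{\circ n}(t)^{-1}$ is diagonal. So $e^{2\pi is}\id=\rho^{\circ n}(t)\in T$ for all $s\in\R$, and we conclude since $T$ is Zariski closed.
\end{proof}

\subsection{Coorientations}

A topological conjugacy may reverse the orientation in some directions only, as $(x,y)\mapsto(x,\bar y)$ does for $(x^k,y^k)$. We show that this happens only for direct sums.

In this subsection, $H:E\to E$ is homogeneous of degree $k\geq2$ and nondegenerate, $F$ is an analytic germ, and $\phi$ is a germ of homeomorphism with $\phi\circ F=H\circ\phi$. We call $H$ {\em decomposable} if it is the direct sum of two homogeneous maps of nonzero subspaces. We call the cones $X=H^{-a}(\V_b(H))$, for $a\geq0$ and $b\geq1$, {\em special}. For each of them, $\phi^{-1}(X)=F^{-a}(\V_b(F))$ is an analytic hypersurface.

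Let $K$ be an irreducible component of a special cone $X$. Consider the points $x\in K$, in a small ball, such that $X$ is smooth at $x$ and $\phi^{-1}(X)$ is smooth at $\phi^{-1}(x)$. They form a connected set, obtained from a connected manifold by removing a closed subset of topological codimension at least $2$. So $\phi^{-1}$ either preserves the complex coorientation at all these points, or reverses it at all of them. Accordingly, we give $K$ the {\em sign} $+$ or $-$. The maps $F$ and $H$ send meridians to positive multiples of meridians, so $K$ and $H(K)$ have the same sign.

\begin{proposition}\label{signs}
If $\Crit_H$ has components of both signs, then $H$ is decomposable.
\end{proposition}

Until the end of this subsection, we assume that both signs occur in $\Crit_H$. Then $m\geq2$, every special cone splits according to sign into two nonempty hypersurfaces $X^+$ and $X^-$, and $(H^{-1}X)^\pm=H^{-1}(X^\pm)$. We rely on three known results.
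\begin{itemize}
\item (Eisenbud and Neumann \cite{en}; see \cite[\S2.1]{cdg}) The Alexander polynomial $\Delta(t_1,\ldots,t_r)$ of a reduced plane curve germ with $r\geq2$ branches is a product of integer powers of binomials $1-t_1^{m_1}\cdots t_r^{m_r}$ with all $m_i>0$. Moreover, $\Delta(t,\ldots,t)$ is the zeta function of the monodromy, of degree $\mu-1$, where $\mu$ is the Milnor number.
\item (Oka and Sakamoto \cite{os}) If two curves $C_1,C_2\subset\C^2$ of degrees $d_1$ and $d_2$ meet in exactly $d_1d_2$ distinct points, the natural map from $\pi_1(\C^2-(C_1\cup C_2))$ to $\pi_1(\C^2-C_1)\times\pi_1(\C^2-C_2)$ is an isomorphism.
\item (Zariski; see \cite{hl}) If $X\subset\C^m$ is an algebraic hypersurface and $\Pi$ is a generic affine plane, then $\pi_1(\Pi-X)\to\pi_1(\C^m-X)$ is an isomorphism.
\end{itemize}

\begin{lemma}\label{product}
For every special cone $X$, the natural map
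\[\pi_1(E-X)\to\pi_1(E-X^+)\times\pi_1(E-X^-)\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $S$ be a component of $X^+\cap X^-$. It has complex dimension $m-2$, and $\phi^{-1}(S)$ lies in the singular set of $\phi^{-1}(X)$. Take Whitney stratifications of $X$ and of $\phi^{-1}(X)$. By invariance of dimension, there is $x\in S$ near $0$ such that $x$ and $\phi^{-1}(x)$ both lie in strata of dimension $m-2$. By the Thom--Mather isotopy theorem, near these points the two embedded hypersurfaces are topologically the products of a ball with their transverse plane sections $C$ and $C'$.

So $\phi$ induces an isomorphism between the groups of the links of $C$ and $C'$. In homology it sends meridians to meridians up to sign, and both signs occur. Hence, up to a unit, $\Delta_{C'}$ is obtained from $\Delta_C$ by inverting some, but not all, of the variables. Now every irreducible factor over $\C$ of $\Delta_C$ or of $\Delta_{C'}$ has the form $t_1^{a_1}\cdots t_r^{a_r}-\omega$ with all $a_i>0$, and such an inversion destroys this form. So $\Delta_C$ is a unit, $\mu=1$, and $C$ is a node.

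Thus $X^+$ and $X^-$ are smooth and transverse at $x$, hence at the generic point of $S$. By B\'ezout's theorem, a generic plane meets $X^+\cap X^-$ in $\deg X^+\cdot\deg X^-$ distinct points. The lemma follows from the theorems of Oka--Sakamoto and Zariski.
\end{proof}

For a component $K$ of $\Crit_H$, let $f_K$ be its irreducible homogeneous equation. Set $\delta_K=\deg K$ if the sign of $K$ is $+$, and $\delta_K=0$ otherwise.

\begin{lemma}\label{symmetry}
There is a diagonalizable matrix $A$ with real eigenvalues such that, for all $s\in\R$ and all components $K$ of $\Crit_H$,
\[H\circ e^{isA}=e^{iksA}\circ H\qquad\text{and}\qquad f_K\circ e^{isA}=e^{is\delta_K}f_K.\]
\end{lemma}

\begin{proof}
The circle $s\mapsto e^{2\pi is}v$ is central in $\pi_1(E-X^+)$. Let $c_X\in\pi_1(E-X)$ correspond, by lemma \ref{product}, to this circle in the first factor and to $1$ in the second. It is central, so it is well defined at every base point. Looking at the two factors, we see that
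\begin{equation}\label{natural}
H_*c_{H^{-1}X}=c_X^k,\qquad\text{and that $c_{X'}$ maps to $c_X$ when $X\subseteq X'$.}
\end{equation}
Write $\V_n=\V_n(H)$. Let $\eta_n(x)$ be the endpoint of the lift of $c_{\V_n}$ by $H^{\circ n}$ which starts at $x$. As $c_{\V_n}$ is central, $\eta_n$ is an automorphism of the covering, and it extends to a deck transformation of $H^{\circ n}$. It is linear, because its conjugates by homotheties form a connected family in a finite group. Applying (\ref{natural}) to the inclusions $\V_n\subseteq\V_{n+1}$ and $\V_n\subseteq H^{-1}(\V_{n+1})$ gives
\[H\circ\eta_{n+1}=\eta_n\circ H\qquad\text{and}\qquad\eta_{n+1}^k=\eta_n.\]
So the $\eta_n$ are simultaneously diagonalizable, the closure $D$ of the group they generate is compact, and $H\circ t=t^k\circ H$ for all $t\in D$.

Let $n\geq1$, and let $L(x)$ be the integral of ${\rm d}f_K/f_K$ along the lift from $x$ to $\eta_n(x)$. It is a continuous logarithm, outside a hypersurface, of the rational function $(f_K\circ\eta_n)/f_K$. So this function has no zeros or poles, and $L$ is constant. By (\ref{natural}), $k^n$ consecutive lifts form a loop in the class $c_{H^{-n}(\V_n)}$, so $k^nL=2\pi i\delta_K$. Therefore
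\[f_K\circ\eta_n=e^{2\pi i\delta_K/k^n}f_K.\]
It follows that $t\mapsto\bigl((f_K\circ t)/f_K\bigr)_K$ is a homomorphism from $D$ onto the circle $\{(e^{is\delta_K})_K:s\in\R\}$. Take for $iA$ an element of the Lie algebra of $D$ which maps to $(i\delta_K)_K$.
\end{proof}

\begin{proof}[Proof of proposition \ref{signs}]
Diagonalize $A$, and give each variable its eigenvalue as a weight. The mean weight of the variables in a monomial of $f_K$ is $1$ or $0$, according to the sign of $K$. So the largest and smallest eigenvalues satisfy $a\geq1$ and $b\leq0$. Write $E=E_a\oplus E_b\oplus E_*$, where $E_*$ is the sum of the other eigenspaces.

The $E_a$-component of $H$ has degree $k$ and weight $ka$, so it depends only on $v_a$. Likewise, the $E_b$-component depends only on $v_b$. Hence $J_H=J_a(v_a)J_b(v_b)J_*(v)$, the product of the determinants of the diagonal blocks. The polynomial $J_a$ is nonconstant and its irreducible factors are among the $f_K$, so $a=1$. Similarly $b=0$. Consequently each $f_K$ depends only on $v_a$ or only on $v_b$, and vanishes on $E_*$.

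If $E_*\neq\{0\}$, then $J_*$ is nonconstant, so it vanishes on $E_*$. This is impossible, since $H$ restricts to a finite map $E_*\to E_*$ whose Jacobian is the restriction of $J_*$. So $E=E_a\oplus E_b$, and $H$ is decomposable.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Clearly (1) implies (2) and (3). Theorem \ref{formal} gives (2) $\Rightarrow$ (1), for the same iterate.

\medskip
(1) $\Rightarrow$ (4). In coordinates where $F^{\circ r}$ is quasihomogeneous, $\V_{rn}(F)$ is a cone. So is $\V_n(F)$, which is a union of components of $\V_{rn}(F)$.

\medskip
(4) $\Rightarrow$ (1). Take $\Phi$ and $G$ from proposition \ref{torus}. By proposition \ref{homotheties} and lemma \ref{quasi}, $G$ is a polynomial map with a quasihomogeneous iterate. By theorem \ref{formal}, $\Phi$ converges.

Suppose in addition that $F$ is adapted, with quasihomogeneous part $H$. We show that $G=H$. Near $0$, the subspace $\{v_j=0\}$ equals its preimage by $F$, so it is preserved by every $\sigma_n$. The ideal of its image by $\Phi$ is therefore invariant under $T$, and so under the homotheties. This image is a smooth cone tangent to $\{v_j=0\}$, hence equal to it. Thus the $E_j$-components of $\Phi$ and $\Phi^{-1}$ are $v_j+\bigO(\|v\|\cdot\|v_j\|)$, and
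\[G_j(v)=H_j(v_j)+\bigO\bigl(\|v\|\cdot\|v_j\|^{k_j}\bigr).\]
Restrict the identity $G(\lambda v)=\rho(\lambda\,\id)G(v)$ to $E_j$ and compare the terms of degree $k_j$. As $H_j$ is onto, $\rho(\lambda\,\id)$ acts on $E_j$ by $\lambda^{k_j}$. So $G_j$ is homogeneous of degree $k_j$, and $G=H$.

\medskip
(3) $\Rightarrow$ (1). Rename the iterate $F$, and let $\phi\circ F=H\circ\phi$, with $\phi$ a germ of homeomorphism and $H=H_1\oplus\cdots\oplus H_p$. Refining the splitting, we assume that no $H_j$ is decomposable. Let $t\in(S^1)^p$ act on $E_j$ by the scalar $t_j$, and set $g_t=\phi^{-1}\circ t\circ\phi$. On a fixed invariant neighborhood of $0$,
\begin{equation}\label{equivariant}
F\circ g_t=g_{t'}\circ F\quad\text{with}\quad t'=(t_1^{k_1},\ldots,t_p^{k_p}).
\end{equation}
If $t_j^{k_j^n}=1$ for all $j$, then $F^{\circ n}\circ g_t=F^{\circ n}$, so $g_t$ is analytic on this neighborhood. Such $t$ are dense, so every $g_t$ is analytic. After an analytic change of coordinates, the $g_t$ are linear.

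Let $E'_j$ be the subspace fixed by the $g_t$ with $t_j=1$. Near $0$ it is $\phi^{-1}(E_j)$, so its dimension is $m_j=\dim E_j$, and $\phi$ conjugates $F|_{E'_j}$ to $H_j$. The $j$-th circle acts freely on $E'_j-\{0\}$, hence with weights $1$ and $-1$; let $m_j^+$ and $m_j^-$ be their multiplicities. The $E'_j$ carry distinct weights of $(S^1)^p$, so $E=E'_1\oplus\cdots\oplus E'_p$.

We compute in two ways the winding number of the Jacobian of $F|_{E'_j}$ along a generic small orbit of this circle. By (\ref{equivariant}), it is $(k_j-1)(m_j^+-m_j^-)$. On the other hand, outside the critical set the orbit is homologous to a sum of meridians. Along a positively oriented meridian, the winding number of a Jacobian is the local degree minus one, and local degrees are preserved by $\phi$. By proposition \ref{signs}, all the components of $\Crit_{H_j}$ have the same sign. So our winding number is $\pm\deg J_{H_j}=\pm(k_j-1)m_j$.

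Hence $m_j^+=0$ or $m_j^-=0$, and $g_t$ acts on $E'_j$ by the scalar $t_j^{\pm1}$. Now (\ref{equivariant}) says that the $E'_j$-component of $F$ depends only on the $E'_j$-variable, and is homogeneous of degree $k_j$. Being finite, $F$ is quasihomogeneous. This proves theorem \ref{main}.

\section{The Result on Topological Cones}\label{topological}

We prove the positive part of theorem \ref{cones}; the last assertion is example \ref{ex_cone}. Let $(\sigma_n)$, $T$, $\rho$, $\Phi$ and $G$ be as in section \ref{lifting}. Since $F$ is adapted with $p=1$, it is enough to verify one of the conditions of theorem \ref{main}, and we may do so for an iterate.

\subsection{Reductions}

The part of lowest degree of $G$ is $H$, so $H\circ t=\rho(t)\circ H$ on $T$. As $H$ is nondegenerate, for each weight $\chi$ there is a weight $\chi'$ with $\chi'\circ\rho=k\chi$, and $\chi\mapsto\chi'$ is a permutation. Let $r$ be its order. Replacing $F$, $H$, $k$ and $\sigma_n$ by $F^{\circ r}$, $H^{\circ r}$, $k^r$ and $\sigma_{rn}$, we assume that $\rho(t)=t^k$.

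An element of the Lie algebra of $T$ is a linear vector field. Its pullback $\xi$ by $\Phi$ satisfies $D_vF(\xi(v))=k\,\xi(F(v))$. Theorem \ref{formal}, applied to the formal semiconjugacy $v\mapsto(v,\xi(v))$ from $F$ to $(v,w)\mapsto(F(v),k^{-1}D_vF(w))$, shows that $\xi$ converges. So the maximal compact subgroup of $T$, which contains the $\sigma_n$, acts analytically. After linearizing this action analytically, we may assume that the $\sigma_n$ belong to $T$ and that
\[F\circ t=t^k\circ F\quad\text{for all }t\in T.\]

Since $\sigma_0=\id$ and $\sigma_{n+1}^k=\sigma_n$, we have $\sigma_n={\rm diag}(e^{2\pi ia_{j,n}/k^n})$ with integers $a_{j,n+1}\equiv a_{j,n}$ modulo $k^n$. Fix a prime $q$ dividing $k$, and let $a_j\in\Z_q$ be the $q$-adic limit of $a_{j,n}$. It depends only on the weight of $x_j$, and is $0$ if this weight is trivial. Moreover,
\begin{equation}\label{resonance}
\sum_j\alpha_ja_j=ka_i\quad\text{for every monomial $x^\alpha$ of the $i$-th coordinate of $F$.}
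\end{equation}
We shall prove that the $a_j$ are roots of unity.

\subsection{Euler Classes}

Let $S^1$ act continuously on a connected oriented manifold $M$ of dimension $2d\geq2$, fixing a point $0$. The equivariant Thom class in $H^{2d}_{S^1}(M,M-\{0\};\Z)$ restricts at $0$ to a class $e\,u^d$ in $H^*(BS^1;\Z)=\Z[u]$. The integer $e$ has the following properties.
\begin{enumerate}
\item[(a)] If each $N$-th root of unity $z$ acts near $0\in\C^d$ by ${\rm diag}(z^{b_j})$, then $e\equiv\prod b_j$ modulo $N$.
\item[(b)] If $f:M'\to M$ satisfies $f^{-1}(0)=\{0\}$ and $f(zx)=z^Nf(x)$, and has local degree $\delta$ at $0$, then $\delta e'=N^de$.
\item[(c)] If the action is free on $M-\{0\}$, then $e=\pm1$.
\end{enumerate}
The first two express the naturality of the Thom class. For (c), restrict the action to a subgroup $\Gamma$ of prime order $\ell$. The quotient $(M-\{0\})/\Gamma$ is a manifold, so $H^i_\Gamma(M-\{0\})=0$ for $i>2d$. For these $i$, the maps $H^i_\Gamma(M,M-\{0\})\to H^i_\Gamma(M)\to H^i(B\Gamma)$ are onto. By the Thom isomorphism, the image consists of multiples of $e\,u^d$. So $\ell$ does not divide $e$.

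\begin{lemma}\label{determinant}
Let $Y$ be spanned by the coordinate axes with indices in a set $\Lambda$. If $F^{-1}(Y)=Y$ near $0$, then $\prod_{j\in\Lambda}a_j=\pm1$.
\end{lemma}

\begin{proof}
We may assume $d=\dim Y\geq1$. We first show that $Y$ is preserved by the flow $\tau$ attached to $\V_N(F)$, for $N$ large. The restriction of $F^{\circ n}$ to $Y$ has degree $k^{nd}$. So $Y$ lies in the analytic germ $Z_n$ of points having at most $k^{nd}$ preimages by $F^{\circ n}$. By Noetherianity, $Z=\bigcap Z_n$ equals $Z_1\cap\cdots\cap Z_{n_0}$ for some $n_0$.

Let $Z'$ be an irreducible component of $Z$ containing $Y$, and $d'$ its dimension. Let $Z''$ be a component of $F^{-n}(Z')$ which maps onto $Z'$. The degree of this map is at most $k^{nd}$, and $F^{\circ n}$ pulls $\m$ back into $\m^{k^n}$. The degree formula for Samuel multiplicities gives
\[k^{nd}\,{\rm mult}(Z')\geq{\rm mult}\bigl((F^{\circ n})^*\m;Z''\bigr)\geq{\rm mult}\bigl(\m^{k^n};Z''\bigr)\geq k^{nd'}.\]
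This holds for all $n$, so $d'=d$, and $Y$ is a component of $Z$. For $N\geq n_0$, the flow $\tau$ lifts by $F,\ldots,F^{\circ n_0}$, so it preserves $Z$. A homeomorphism of an analytic set permutes its irreducible components \cite[Lemma A.8]{gl}. By continuity in time, $\tau$ preserves $Y$.

Given $n$, choose $N\geq\max(n,n_0)$ whose flow produces $\sigma_n$. The lift $\tau^n$ preserves $F^{-n}(Y)=Y$ and has period $k^n$. We get two circle actions near $0$ in $Y$: in the first, $e^{2\pi is}$ acts by $\tau_s$, and in the second, $e^{2\pi is/k^n}$ acts by $\tau^n_s$. Let $e$ and $e'$ be their Euler numbers. By (c), $e=\pm1$. By (b) applied to $F^{\circ n}|_Y$, $e'=e$. By (a), $\prod_{j\in\Lambda}a_{j,n}\equiv\pm1$ modulo $k^n$. Letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{roots}
If the weight of $x_j$ has multiplicity $d$, then $a_j^d=\pm1$.
\end{lemma}

\begin{proof}
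Lemma \ref{determinant} with $Y=E$ shows that no weight is trivial. Choose a one-parameter subgroup $\lambda(z)={\rm diag}(z^{w_i})$ of $T$ such that all the $w_i$ are nonzero, $w_j>0$, and distinct weights give distinct integers. For $w\geq1$, let $Y_w$ be spanned by the axes with $w_i\geq w$. A monomial of degree at least $k$ on $Y_w$ has $\lambda$-weight at least $kw$, so $F(Y_w)\subseteq Y_w$. We claim that $F^{-1}(Y_w)=Y_w$ near $0$. The result then follows from lemma \ref{determinant}, applied to $Y_{w_j}$ and $Y_{w_j+1}$.

Fix a small ball $B$ on whose boundary $F$ does not vanish, and let $v\in B-Y_1$ with $F(v)\in Y_1$. As $z$ decreases from $1$ to $0$, the point $\lambda(z)v$ reaches $\partial B$. At the first such time, $\|F(\lambda(z)v)\|=\|\lambda(z)^kF(v)\|\leq\|F(v)\|$. So $v$ cannot be close to $0$, which proves the claim for $w=1$.

On $Y_w$, the coordinates of $F$ with $w_i=w$ contain only monomials of degree $k$ in the variables of weight $w$. They form the restriction of $H$ to this weight space, which is nondegenerate. So $F^{-1}(Y_{w+1})\cap Y_w=Y_{w+1}$, and the claim follows by induction.
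\end{proof}

\subsection{Proof of theorem \ref{cones}}

By lemma \ref{roots}, the $a_j$ generate a number field. Embed it in $\C$, so that $|a_j|=1$. For a monomial of $H$, relation (\ref{resonance}) expresses $a_i$ as the mean of $k$ points of the unit circle. So $a_j=a_i$ whenever $\alpha_j\neq0$. Thus $H$ is a direct sum, with one summand for each value taken by the $a_j$.

If $H$ is not decomposable, all the $a_j$ are equal. When they are all equal, (\ref{resonance}) shows that every monomial of $F$ has degree $k$, and condition (1) of theorem \ref{main} holds.

There remains the case $m=2$ and $a_1\neq a_2$. Then both weights are simple, so $\{a_1,a_2\}=\{1,-1\}$ by lemma \ref{roots}. By (\ref{resonance}), $F=(x_1^kU_1,x_2^kU_2)$, and the $U_i$ are units because $H$ is nondegenerate. Every $\V_n(F)$ is then the union of the two axes, and condition (4) holds. This finishes the proof.

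\section{Examples}\label{examples}

\subsection{The conditions in theorem \ref{main}}

\begin{example}
For $F(x,y)=(y^2,x^3)$, every $\V_n(F)$ is the union of the axes, and $F^{\circ2}=(x^6,y^6)$. A quasihomogeneous map of $\C^2$ of local degree $6$ is conjugate to $(x^2,y^3)$, whose second iterate has order $4$. So $F$ itself is not analytically conjugate to a quasihomogeneous map.
\end{example}

\begin{example}
No fixed $n$ suffices in (4), even for a given quadratic part. For $N\geq1$, let
\[F(x,y)=\bigl(x^2,\;x^2+y^2+x^{2+2^N}\bigr).\]
Define $p_0=0$ and $p_{i+1}(x^2)=1+p_i(x)^2+x^{2^N}$. For $1\leq i\leq N$, $p_i$ is a polynomial in $x^{2^{N-i}}$ whose first two coefficients are positive, and the $p_i(0)$ are distinct. For $n\leq N$, $\V_n(F)$ consists of $x=0$ and of the curves $y=xp_i(x)$ with $1\leq i\leq n$. Let $b(x,z)$ be the polynomial in $z$ of degree less than $n$ such that $b(x,p_i(x))=xp_i'(x)$ for these $i$. Its coefficients are $\bigO(x^{2^{N-n}})$. If $2^{N-n}\geq n$, the vector field $x\partial_x+(y+x\,b(x,y/x))\partial_y$ is analytic and shows that $\V_n(F)$ is an analytic cone. However, $\V_{N+1}(F)$ contains the cusp $t\mapsto\bigl(t^2,t^2(1+p_N(t)^2+t^{2^N})\bigr)$.
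\end{example}

\subsection{A topological cone without a conjugacy}

\begin{example}\label{ex_cone}
Let $F(x,y,z)=(x^2+y^3z,\,y^2,\,z^2)$ and $H(x,y,z)=(x^2,y^2,z^2)$. The critical set of $F$ is $xyz=0$, and
\[\V_n(F)=\{yz=0\}\cup\bigcup_{i=1}^n\{x^2=c_iy^3z\},\qquad c_1=1,\quad c_{i+1}=(c_i+1)^2.\]
All these sets are invariant under $(x,y,z)\mapsto(|\lambda|\lambda x,\lambda y,\bar\lambda z)$ for $\lambda\in\C^*$. The homeomorphism $(x,y,z)\mapsto(x/\sqrt{|x|},\,y,\,\bar z)$ conjugates these maps to the homotheties. So it sends the critical set and the whole postcritical set to cones. But the complement of $\V_n(F)$ has local first Betti number $n+2$, against $3$ for $\V_n(H)$. So $F$ is not topologically conjugate to $H$. For $m>3$, take the direct sum with $(x_4^2,\ldots,x_m^2)$.
\end{example}

\subsection{Nondominant germs}

\begin{example}\label{ex_ecalle}
Let $f(u,v)=(u,uv,uve^v)$. Composition with $f$ is injective on $\C[[x,y,z]]$ (Osgood), and there is a divergent series $g$ such that $g\circ f$ converges (Gabrielov); see \cite[Example 1.17]{bcr}. Shiota \cite{s} used this series to separate formal from analytic right-left equivalence, and we adapt his idea to conjugacy. Subtracting a polynomial, we assume $g\in\m^2$. Set
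\[F(x,y,z)=f(x^2,y^2),\qquad\Phi(x,y,z)=(x,y,z+g(x,y,z)),\qquad G=\Phi\circ F.\]
The germs $F$ and $G$ are analytic and $D_0F=D_0G=0$. They are formally conjugate, since $G\circ\Phi=G=\Phi\circ F$.

If $\Psi$ were an analytic conjugacy, $\Theta=\Psi^{-1}\circ\Phi$ would commute with $F$. Then
\[\Theta_1^2=\Theta_1\circ F\qquad\text{and}\qquad\Theta_1^2\Theta_2^2=\Theta_2\circ F,\]
so $\Theta_1$ and $\Theta_2$ do not depend on $z$. Note that a unit $U$ with $U^2=U\circ F$ equals $1$, as one sees from the order of $U-1$. The first equation shows that $\Theta_1=xU$ for such a unit, so $\Theta_1=x$. The second shows that $\Theta_2^2$ is even in $y$. Since $\partial_y\Theta_2(0)\neq0$, the series $\Theta_2$ is odd in $y$, so $\Theta_2=yU$ for such a unit, and $\Theta_2=y$. Hence $\Theta\circ F=F\circ\Theta=F$, and $\Theta=\id$ by injectivity. This contradicts the divergence of $\Phi$. So $F$ and $G$ are not analytically conjugate.
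\end{example}

\section{Questions for further study}\label{questions}

The cones obtained in example \ref{ex_cone} are not complex analytic. We have not settled the following intermediate question. If a local homeomorphism sends every $\V_n(F)$ to an {\em algebraic} cone, must a finite superattracting germ $F$ satisfy the conditions of theorem \ref{main}? Theorem \ref{cones} leaves this open when the terms of lowest degree are degenerate, and when $m\geq3$ and they have a decomposable iterate.

Theorem \ref{formal} applies to dominant germs which are not finite, but lemma \ref{lift} does not. Is there a geometric criterion for such a germ to be conjugate to a degenerate homogeneous map?

\end{document}
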